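\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Mon}{\mathcal M}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{citethm}[proposition]{Theorem}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
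\newtheorem{question}[proposition]{Question}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{Tight Rubber Bands and Energy-Minimal Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use elastic graphs to study when the Dirichlet energy attains its
minimum among the diffeomorphisms between two plane domains. Iwaniec,
Koh, Kovalev, and Onninen proved that for annuli it does whenever the
first domain embeds conformally and essentially in the second. They
conjectured the same for every finite connectivity. We show that this
is false in each connectivity greater than two, however loose the
embedding is required to be.

In its place we give a criterion in terms of the sign of the Hopf
differential on the boundary. For thickened graphs, the criterion
reduces to a triangle inequality at each vertex. We also disprove the
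sharp Nitsche-type bound that the same authors conjectured for annuli.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

There are several senses in which one plane domain might be ``thinner''
than another:
\begin{itemize}
\item it embeds conformally in the other;
\item it is modeled on a looser network of rubber bands; or
\item it can be spread over the other with least energy, without any
  of its material being crushed into the boundary.
\end{itemize}
Dylan Thurston's theory of elastic graphs \cite{Th16} connects the first
two. For annuli the first implies the third, and this was expected to
persist for domains with more holes. We use elastic graphs to show that
it does not, and to find the condition that takes its place.

\subsection{Detecting minimal diffeomorphisms}

The \emph{Dirichlet energy} of a map $h\colon\Omega\to\Omega^*$ between
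plane domains is
\[
\Dir(h)\coloneqq\int_\Omega\bigl(\abs{h_x}^2+\abs{h_y}^2\bigr)\,dx\,dy.
\]
It depends on the Euclidean metric of~$\Omega^*$, but only on the
conformal structure of~$\Omega$. All our diffeomorphisms are onto and
preserve orientation. A diffeomorphism is \emph{energy-minimal} if its
energy is finite and least among all diffeomorphisms
$\Omega\to\Omega^*$. No boundary values are prescribed.

Write $\Mod$ for the modulus of an annulus, normalized to be
$\log(R/r)$ for $\{r<\abs z<R\}$. The main theorem of \cite{IKKO} gives
an energy-minimal diffeomorphism between bounded doubly connected
domains whenever $\Mod\Omega\le\Mod\Omega^*$. That paper closes by
proposing the following generalization.

\begin{conjecture}[{Iwaniec--Koh--Kovalev--Onninen \cite[Section 9]{IKKO}}]
\label{conj:main}
Let $\Omega\subset\Omega^*$ be bounded $k$-connected domains, $k\ge2$,
so that the inclusion is a homotopy equivalence. Then there is an
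energy-minimal diffeomorphism $\Omega\to\Omega^*$.
\end{conjecture}

Our first result is that the conjecture fails for every $k\ge3$. It is
not rescued by asking that the extremal lengths $\EL$ of curves be much
larger in $\Omega$ than in~$\Omega^*$.

\begin{theorem}\label{thm:counter}
Let $k\ge3$ and $K\ge1$. There are bounded $k$-connected domains
$\Omega$ and $\Omega^*$ with smooth boundary so that
\begin{enumerate}
\item $\overline\Omega\subset\Omega^*$ and the inclusion is a homotopy
  equivalence;
\item $\EL[C;\Omega]\ge K\EL[C;\Omega^*]$ for every weighted simple
  closed multi-curve $C$ in~$\Omega$; and
\item there is no energy-minimal diffeomorphism $\Omega\to\Omega^*$.
\end{enumerate}
\end{theorem}

To say what is true instead, assume from now on that both domains are
bounded by $k\ge2$ disjoint smooth Jordan curves. The infimum of the
energy is always attained by a limit of diffeomorphisms
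(Section~\ref{sec:surfaces}). We call such a limit a \emph{minimizer}.
Its \emph{Hopf differential}, which we normalize as
\begin{equation}\label{eq:hopf}
q_h\coloneqq-4h_z\overline{h_{\bar z}}\,dz^2
=\bigl(\abs{h_y}^2-\abs{h_x}^2+2i\langle h_x,h_y\rangle\bigr)\,dz^2,
\end{equation}
is holomorphic, and is real on vectors tangent to~$\partial\Omega$. It is
positive where $h$ stretches more across the boundary than along it.

Call the pair $(\Omega,\Omega^*)$ \emph{stable} if there is an
energy-minimal diffeomorphism $\Omega\to F(\Omega^*)$ for every smooth
diffeomorphism $F$ of the plane sufficiently $C^1$-close to the
identity. This includes $F=\id$.

\begin{theorem}\label{thm:sign}
Let $\Omega$ and $\Omega^*$ be as above.
\begin{enumerate}
\item If a minimizer has Hopf differential positive on all
  of~$\partial\Omega$, then it is an energy-minimal diffeomorphism. If
  this holds for every minimizer, the pair is stable.
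\item If the Hopf differential of every minimizer is negative somewhere
  on~$\partial\Omega$, the pair is not stable.
\end{enumerate}
\end{theorem}

On an annulus, the differentials that are real on the boundary form a
line, so a single inequality between moduli decides the sign. For
$k\ge3$ they form a space of dimension $3k-6$, and the sign can vary
along the boundary. Elastic graphs let us compute it.

\subsection{Elastic graphs}

An \emph{elastic graph} is a graph $\Gamma$ with a weight $\alpha(e)>0$
on each edge. It models a surface made of thin rectangles with aspect
ratios proportional to~$\alpha$. Thurston showed that conformal
embeddings between such surfaces are governed by the \emph{embedding
energy}
\[
\Emb(\phi)=\esssup_{y}\sum_{\phi(x)=y}\abs{\phi'(x)}
\]
of maps $\phi$ between the graphs. Such a map may slide a vertex along
an edge, so that two rubber bands run side by side. In this way loose
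edges can make up for a tight neighbor.

We will see that a diffeomorphism of nearly least energy cannot slide
vertices. It must carry boundary to boundary, and this pins each
junction of the domain to a junction of the target. A tight edge
therefore stays tight. This difference is the source of
Theorem~\ref{thm:counter}.

More precisely, draw a connected trivalent graph $\Gamma$ in the plane
with edge lengths $\ell(e)$. Choose widths $w(e)>0$ and elastic weights
$\alpha(e)>0$. For large $L$, let $\Sigma_L$ be the surface made of
rectangles of size $L\alpha(e)\times1$, and let $\Omega_L^*$ be the plane
domain made of bands of length $L\ell(e)$ and width $w(e)$. (See
Section~\ref{sec:graphs} for details.) A \emph{matching} is an
automorphism $\sigma$ of $\Gamma$ that preserves the cyclic orders at the
vertices. Its \emph{cost}, and the \emph{slack} it gives to an edge, are
\begin{equation}\label{eq:slack}
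\Cost(\sigma)\coloneqq\sum_e\Bigl(\frac{\ell(\sigma e)^2}{\alpha(e)}
  +\alpha(e)\,w(\sigma e)^2\Bigr),
\qquad
c_\sigma(e)\coloneqq w(\sigma e)^2-\frac{\ell(\sigma e)^2}{\alpha(e)^2}.
\end{equation}
A matching of least cost is \emph{optimal}. As in \cite{Th16}, a
\emph{width structure} assigns non-negative real numbers to the edges
so that the triangle inequalities hold at each vertex. It is
\emph{strict} if all these inequalities are strict.

\begin{theorem}\label{thm:network}
For all sufficiently large $L$, the following hold.
\begin{enumerate}
\item If $\sqrt{c_\sigma}$ is a strict width structure for every optimal
  matching~$\sigma$, then $(\Sigma_L,\Omega_L^*)$ is stable. In
  particular, there is an energy-minimal diffeomorphism.
\item If $\sqrt{c_\sigma}$ is not a width structure for any optimal
  matching~$\sigma$, then $(\Sigma_L,\Omega_L^*)$ is not stable.
\end{enumerate}
\end{theorem}

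In the second case, the failure may come from a negative slack or from
a violated triangle inequality. Theorems~\ref{thm:sign}
and~\ref{thm:network} make no claim in the borderline cases between
their two alternatives.

A second conjecture in \cite[Section 9]{IKKO} says that an
energy-minimal diffeomorphism between annuli forces
$\Mod\Omega^*\ge\log\cosh\Mod\Omega$, which is the sharp bound for round
annuli. A single tight band shows that this is false too. The argument
is a direct computation and does not need graphs.

\begin{theorem}\label{thm:annulus}
For every $\tau\in(0,\infty)$ there is an energy-minimal diffeomorphism
from an annulus of modulus $\tau$ onto a bounded annulus $\Omega^*$ with
$\Mod\Omega^*<\log\cosh\tau$.
\end{theorem}

\subsection{History and prior work}

Astala, Iwaniec, and Martin solved the minimization problem for round
annuli \cite{AIM}. The threshold they found is the Nitsche bound for
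harmonic homeomorphisms, which was proved in \cite{IKO}. General annuli
are treated in \cite{IKKO}, and Kalaj extended that result to other
target metrics \cite{Ka}. We know of no earlier resolution of either
conjecture above.

Iwaniec and Onninen developed the theory of minimizers in any finite
connectivity \cite{IO16}. They also showed that collapse of the domain
is tied to the trajectories of the Hopf differential and to non-convex
parts of the target boundary \cite{IO13,IO15}. Theorem~\ref{thm:sign} is
close in spirit to their work. Our proof of its first part localizes
an idea from \cite{IKKO}: a minimizer that collapses something is
really defined on a smaller domain, and the spare room can be used to
lower the energy. The second part is a quantitative form of Choquet's
observation that harmonic extensions can overshoot a non-convex
boundary; see \cite[Chapter 3]{Du}.

Elastic graphs, their thickenings, width structures, and embedding
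energy are due to Thurston \cite{Th16,Th19,Th20}. The criterion for
conformal embedding that we use is due to Kahn, Pilgrim, and Thurston
\cite{KPT}.

\subsection{Organization}

Section~\ref{sec:examples} gives examples and
Section~\ref{sec:setting} collects the background. We then treat
surfaces (Section~\ref{sec:sign}) and thickened graphs
(Section~\ref{sec:network}). Section~\ref{sec:counter} contains the
counterexamples to the two conjectures.

\section{Examples}\label{sec:examples}

We illustrate Theorem~\ref{thm:network} in three cases, all with
$w\equiv1$.

\begin{example}
Loosen every edge by the same factor, so that $\alpha=\lambda\ell$ with
$\lambda>1$. By the Cauchy--Schwarz inequality, the optimal matchings are
those that preserve~$\ell$. Every slack is then $1-\lambda^{-2}$. So
there is an energy-minimal diffeomorphism for large~$L$, just as for
annuli.
\end{example}

\begin{example}\label{ex:tight}
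Let $\Gamma$ be the theta graph, drawn with all three edges of
length~$1$. Take $\alpha=(1/2,M,M)$. Every matching gives the first
edge slack $-3$, so the pair is not stable.

On the other hand, there is a map from $(\Gamma,\alpha)$ to
$(\Gamma,\ell)$, homotopic to the identity, that shrinks the first edge
to a point and drags the other two across its former position. Its
derivative on those two edges is $2/M$, so its embedding energy
is~$4/M$. For large $M$ the domain is thus far looser than the target.
\end{example}

\begin{example}
On the same graph, take $\alpha=(5/3,25/24,25/24)$. Now each edge
separately is looser than its counterpart in the target. But
$\sqrt{c_\sigma}=(4/5,7/25,7/25)$ violates the triangle inequality, so
the pair is again not stable.
\end{example}

\section{Setting}\label{sec:setting}

\subsection{Surfaces}\label{sec:surfaces}

We replace $\Omega$ by the compact bordered Riemann surface
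$\Sigma=\overline\Omega$, which we may realize as a domain bounded by
round circles. A diffeomorphism from $\Sigma$ to $\Omega^*$ always means
one defined on the interior.

A continuous surjection is \emph{monotone} if its fibers are connected.
For compact metric spaces, preimages of connected sets are then
connected. Let $\Mon=\Mon(\Sigma,\Omega^*)$ be the set of monotone maps
$h\colon\Sigma\to\overline{\Omega^*}$ in $W^{1,2}$ that restrict to a
monotone map $\partial\Sigma\to\partial\Omega^*$ of degree $+1$ on each
circle.

\begin{citethm}[Iwaniec--Onninen \cite{IO16}]\label{thm:approx}
Every $h\in\Mon$ is a limit, uniformly and in $W^{1,2}$, of maps that
restrict to diffeomorphisms from the interior of $\Sigma$
onto~$\Om^*$.
\end{citethm}

\begin{lemma}\label{lem:compact}
Every diffeomorphism of finite energy extends to an element of~$\Mon$.
For each $E$, the set $\{h\in\Mon\mid\Dir(h)\le E\}$ is equicontinuous
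and is closed under uniform limits.
\end{lemma}

\begin{proof}
Let $h$ be a diffeomorphism with $\Dir(h)\le E$, let $z\in\Sigma$, and
let $r$ be small. By the Courant--Lebesgue lemma, there is a
$\rho\in(r,\sqrt r)$ so that $\partial B(z,\rho)\cap\Sigma$ has image of
length $O\bigl(\sqrt{E/\log(1/r)}\bigr)$. This short loop or cross-cut
divides $\Omega^*$ into a simply connected piece of comparably small
diameter and a piece that is not simply connected. The interior of
$B(z,\rho)\cap\Sigma$ must map to the first piece.

This gives a modulus of continuity depending only on $E$ and the two
domains. The extension of $h$ to $\Sigma$ has connected fibers, since
$\Omega^*$ is locally connected at its boundary. By
Theorem~\ref{thm:approx}, we get equicontinuity in~$\Mon$ as well.
Finally, a uniform limit of monotone maps onto a locally connected
compact space is monotone \cite{Wh}, and energy is lower
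semi-continuous.
\end{proof}

Thus $\Dir$ attains its minimum on~$\Mon$, and this minimum equals the
infimum over diffeomorphisms. A \emph{minimizer} is an element of $\Mon$
where it is attained. An energy-minimal diffeomorphism is a minimizer.
It is also harmonic, since small compactly supported perturbations of
it are still diffeomorphisms.

If $\chi$ is a change of variables with Beltrami coefficient
$\mu=\chi_{\bar z}/\chi_z$ and $\norm\mu_\infty\le1/2$, the chain rule
gives
\begin{equation}\label{eq:variation}
\Dir(h\circ\chi^{-1})=\Dir(h)+2\Re\int q_h\,\mu
  +O\bigl(\norm\mu_\infty^2\bigr)\Dir(h).
\end{equation}
For a minimizer it follows that $\Re\int q_h\,\bar\partial\xi=0$ for every
smooth vector field $\xi$ tangent to the boundary. This says that the
extension of $q_h$ by reflection to the double of $\Sigma$ is weakly
holomorphic, hence holomorphic. So $q_h$ lies in the finite-dimensional
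space of holomorphic quadratic differentials that are real
on~$\partial\Sigma$.

\begin{lemma}\label{lem:continuity}
Let $F_j$ be smooth diffeomorphisms of the plane that converge to the
identity in~$C^1$, and let $h_j$ be a minimizer for
$(\Sigma,F_j(\Omega^*))$. After passing to a subsequence, $q_{h_j}$
converges uniformly to $q_h$ for some minimizer $h$ for
$(\Sigma,\Omega^*)$.
\end{lemma}

\begin{proof}
Composition with $F_j^{\pm1}$ changes energies by a factor tending
to~$1$, so $F_j^{-1}\circ h_j$ is a minimizing sequence in~$\Mon$. A
subsequence converges uniformly and weakly to a minimizer~$h$. Since
the energies converge, the convergence is strong in~$W^{1,2}$. Hence
$q_{h_j}\to q_h$ in~$L^1$, and all norms on a finite-dimensional space
are equivalent.
\end{proof}

\subsection{Graphs}\label{sec:graphs}

Let $(\Gamma,\alpha)$ be a connected trivalent elastic graph in the
plane. Following \cite{Th16}, its \emph{thickening} $N_t(\Gamma,\alpha)$
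has an $\alpha(e)\times t$ rectangle for each edge. At a vertex, each half
of the end of a rectangle is glued to a half-end of the neighboring
rectangle. Let $\Sigma_L$ be $N_{1/L}(\Gamma,\alpha)$, rescaled to have
rectangles
\[
R_e=[0,L\alpha(e)]\times[0,1].
\]
The differentials $dz^2$ on the rectangles fit together to a holomorphic
quadratic differential~$q_0$. It is positive on the boundary and has a
simple zero at each vertex. Write $e^*$ for the homotopy class of an arc
that cuts across the rectangle of~$e$.

To build the target, suppose that the edges are drawn as smooth arcs of
lengths $\ell(e)$, which leave each vertex along straight segments in
distinct directions. Dilate the drawing by $L$, and replace each edge
$e$ by the \emph{band} of points within $w(e)/2$ of it. In a disk of
fixed radius about each vertex, join the three bands by a simply
connected \emph{junction} whose shape does not depend on~$L$, so that
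the result $\Omega^*_L$ has smooth boundary.

We require that the junctions create no bottlenecks: every arc in the
class $e^*$ in $\Omega^*_L$ has length at least~$w(e)$. For instance,
large round junctions with flared mouths will do.

We need two results about these surfaces. For a weighted multi-curve
$C$, let $n_C(e)$ be the weighted number of times that it runs over $e$
when pulled taut in~$\Gamma$, and put
\[
\EL[C;\Gamma,\alpha]\coloneqq\sum_e\alpha(e)\,n_C(e)^2.
\]

\begin{citethm}[{Thurston \cite[Section 5.3]{Th16}, \cite{Th20}}]
\label{thm:el}
Let $m=\min_e\alpha(e)$ and $t<m/2$. For every weighted simple closed
multi-curve $C$,
\[
\EL[C;\Gamma,\alpha]\le t\,\EL[C;N_t(\Gamma,\alpha)]
  \le(1+8t/m)\EL[C;\Gamma,\alpha].
\]
\end{citethm}

\begin{citethm}[{Kahn--Pilgrim--Thurston \cite[Theorem 1]{KPT}}]
\label{thm:kpt}
Let $\phi\colon S_1\to S_2$ be a topological embedding between the
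interiors of compact bordered Riemann surfaces. If
$\EL[\phi_*C;S_2]\le\EL[C;S_1]$ for all weighted simple closed
multi-curves $C$, then $\phi$ is homotopic to a conformal embedding.
\end{citethm}

\section{Hopf differentials on surfaces}\label{sec:sign}

In this section we prove Theorem~\ref{thm:sign}.

\subsection{Positive differentials}

\begin{proposition}\label{prop:no-collapse}
Let $h$ be a minimizer with $q_h>0$ on $\partial\Sigma$. Then
$h^{-1}(\partial\Omega^*)=\partial\Sigma$.
\end{proposition}

\begin{proof}
Suppose that, for some $p\in\partial\Omega^*$, the fiber
$\Phi=h^{-1}(p)$ contains an interior point. We will discard part of
$\Phi$ and let the rest of the surface expand into the space it
occupied.

The fiber is a continuum, and it meets $\partial\Sigma$ in a point or
closed arc $I$ of one boundary circle. Since $q_h>0$ there, this circle
has a collar
\[
A=(\RR/\lambda\ZZ)\times[0,\delta]
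\]
on which $q_h=dz^2$, with the circle at $y=0$. For small
$\epsilon<\delta/4$, let $Z_0$ be the component of
$\Phi\cap\{y\le\epsilon\}$ that contains~$I$. By the boundary bumping
theorem, $Z_0$ reaches height~$\epsilon$.

The set $\Sigma\setminus\Phi$ is the preimage of a connected set, so it
lies in a single component of $\Sigma\setminus Z_0$. It contains the
other boundary circles, so this is the component that contains
everything above height~$\epsilon$. Let $Z$ be the complement of that
component. Then $Z$ is a continuum,
\[
Z_0\subset Z\subset\Phi\cap\{y\le\epsilon\},
\]
and $A'=(\operatorname{int}A)\setminus Z$ is a proper sub-annulus of
$\operatorname{int}A$. By strict monotonicity of the modulus, there is a
conformal map
\[
G\colon A'\to(\RR/\lambda\ZZ)\times(m,\delta),\qquad 0<m\le\epsilon,
\]
that preserves the end $y=\delta$. The mean of $G(z)-z$ over a horizontal
circle above height $\epsilon$ does not depend on the circle, and it is
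real at $y=\delta$. After rotating $G$, we may assume that it is zero.

We claim that $G(z)-z$ and its derivative are $O(m)$ on
$\{\delta/2\le y\le3\delta/4\}$, with constants independent
of~$\epsilon$. Indeed, the function
\[
v=\frac{\delta-\Im G}{\delta-m}-\frac{\delta-y}{\delta}
\]
is harmonic on $A'$ and has non-negative boundary values. Its mean on
the circle at height $y>\epsilon$ is
$(\delta-y)\bigl(\frac1{\delta-m}-\frac1\delta\bigr)=O(m)$. By Harnack's
inequality, $v=O(m)$ on $\{\delta/3\le y\le5\delta/6\}$, so
$\Im(G(z)-z)=O(m)$ there. The claim follows from interior estimates and
the vanishing of the mean.

Fix a smooth function $\eta(y)$ equal to $1$ for $y\le\delta/2$ and to
$0$ for $y\ge3\delta/4$. Define
\[
\chi(z)=z+\eta(y)\bigl(G(z)-z-im\bigr)
\]
on $A'$, and extend by the identity outside the collar. For small
$\epsilon$, this is a diffeomorphism from
$(\operatorname{int}\Sigma)\setminus Z$ onto $\operatorname{int}\Sigma$.
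Its Beltrami coefficient is supported where $\eta'\ne0$ or $0<\eta<1$,
and satisfies $\mu=\chi_{\bar z}+O(m^2)=O(m)$. Moreover,
\[
\int\chi_{\bar z}=\frac i2\int\eta'(y)\bigl(G(z)-z-im\bigr)\,dx\,dy
  =-\frac{m\lambda}2.
\]
Put $\tilde h=h\circ\chi^{-1}$. By Equation~\eqref{eq:variation},
\[
\Dir(\tilde h)\le\Dir(h)-m\lambda+O(m^2),
\]
which is less than $\Dir(h)$ if $\epsilon$ is small enough.

It remains to check that $\tilde h\in\Mon$. By Schwarz reflection along
the complement of $I$ in its circle, $\chi$ extends to a homeomorphism
$\Sigma\setminus Z\to\Sigma\setminus I'$, where $I'$ is a boundary point
or closed boundary arc. This induces a homeomorphism of the one-point
compactifications, $\Sigma/Z\to\Sigma/I'$. So $\tilde h$ extends
continuously with value $p$ on~$I'$. Its fiber over $p$ is connected,
because $\Phi/Z$ and $I'$ are connected, and this fiber meets the
boundary in~$I'$. All other fibers, and their intersections with the
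boundary, are homeomorphic to those of~$h$. Thus $\tilde h\in\Mon$,
contradicting the minimality of~$h$.
\end{proof}

The next step is the standard method of harmonic replacement, as in
\cite{IKKO,IO16}.

\begin{proof}[Proof of Theorem~\ref{thm:sign}, part (1)]
Let $h$ be a minimizer with $q_h>0$ on the boundary, and let $h_j\to h$
be the diffeomorphisms from Theorem~\ref{thm:approx}. Let $D$ be a round
disk with closure in~$\Omega^*$. On the Jordan domain $h_j^{-1}(D)$,
replace $h_j$ by the harmonic map with the same boundary values. By the
Rad\'o--Kneser--Choquet theorem \cite[Chapter 3]{Du}, this is a
diffeomorphism onto~$D$, so the resulting map $\tilde h_j$ lies
in~$\Mon$. Hence
\[
\Dir(h_j-\tilde h_j)=\Dir(h_j)-\Dir(\tilde h_j)
  \le\Dir(h_j)-\Dir(h)\to0.
\]

On the connected open set $U=h^{-1}(D)$, the map $h$ is therefore a
locally uniform limit of harmonic maps with positive Jacobian. Apply
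Hurwitz's theorem to $h_z$, and then the maximum principle to
$\overline{h_{\bar z}}/h_z$. We find that the Jacobian of $h$ is either
positive throughout $U$ or identically zero. The second case is
impossible, since $h(U)=D$ has positive area.

By Proposition~\ref{prop:no-collapse}, such sets $U$ cover the interior
of~$\Sigma$. So $h$ is a local diffeomorphism onto $\Omega^*$ with
connected fibers, and hence a diffeomorphism. If every minimizer has
positive Hopf differential on the boundary, then by
Lemma~\ref{lem:continuity} the same holds for all nearby targets. The
pair is then stable.
\end{proof}

\subsection{Negative differentials}

Where $q_h$ is negative, the boundary is traversed at a definite speed.
We show that a harmonic map cannot take a sharp re-entrant turn at that
speed.

\begin{definition}
Let $0<m<1/2$ and $0<r\le\delta$. A domain has an
\emph{$(m,\delta,r)$-notch} if, in some Euclidean coordinates $(u,v)$, it
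meets the box $\{\abs u,\abs v<\delta\}$ in the region above the graph of
\[
g(u)=-m\sqrt{u^2+r^2}.
\]
The \emph{tip} of the notch is the point $(0,-mr)$.
\end{definition}

\begin{lemma}\label{lem:notch}
Given $m$, $\delta$, and $c,\rho>0$, the following is impossible when $r$
is sufficiently small: a continuous map $h$ from the closed upper
half-disk of radius $\rho$ to the box of an $(m,\delta,r)$-notch so that
\begin{itemize}
\item on the interior, $h$ is harmonic and takes values above the graph;
\item $h$ maps $[-\rho,\rho]$ monotonically into the graph, taking $0$ to
  the tip; and
\item $\abs{h'(x)}\ge\sqrt c$ for almost every $x\in[-\rho,\rho]$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the harmonic functions $f_\pm=(v\pm mu)\circ h$. Both are at
most $2\delta$ on the semicircle and at most $0$ on the diameter. The
graph has slope less than~$1$, so
$\abs{u(h(x))}\ge\sqrt{c/2}\,\abs x$ on the diameter, and $u(h(x))$ has
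opposite signs on the two halves. Thus each of $f_\pm$ is at most
$-\kappa\abs x$ on one half of the diameter, where $\kappa=m\sqrt{2c}$.

Let $H$ be the bounded harmonic function on the half-disk with boundary
values $2\delta$ on the semicircle, $0$ on $(-\rho,0)$, and $-\kappa x$
on $(0,\rho)$. By the maximum principle and symmetry,
$f_\pm(iy)\le H(iy)$. Now $H$ differs from the half-plane Poisson
integral of its values on the diameter by a bounded harmonic function
that vanishes on the diameter. Therefore
\[
H(iy)=-\frac{\kappa}{2\pi}\,y\log\Bigl(1+\frac{\rho^2}{y^2}\Bigr)+O(y)
\qquad(y\to0).
\]
Fix $y_0$ with $H(iy_0)<0$. This choice does not involve~$r$.

Since $h(iy_0)$ lies above the graph and $g(u)\ge-m\abs u-mr$, one of
the numbers $f_\pm(iy_0)$ exceeds $-mr$. This is a contradiction once
$mr<-H(iy_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}, part (2)]
Fix a conformal collar coordinate $z=x+iy$ at each boundary circle
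of~$\Sigma$, with the circle at $y=0$, and write $q_h=f_h\,dz^2$. By
Lemma~\ref{lem:continuity}, there are $\epsilon,c,d>0$ with the following
property. If $\norm{F-\id}_{C^1}<\epsilon$ and $h$ is a minimizer for
$(\Sigma,F(\Omega^*))$, then $f_h\le-c$ on some boundary interval of
length~$d$. We may decrease $\epsilon$ freely. It suffices to find one
such $F$ for which no minimizer is a diffeomorphism.

Choose finitely many points on $\partial\Omega^*$, at least one in each
component, that meet every arc of length $\sqrt c\,d/10$. Near each point
write $\partial\Omega^*$ as a graph $v=g_0(u)$ over its tangent line,
with the domain above it. Replace $g_0$ by
\[
\bigl(1-\beta(u/\delta)\bigr)g_0(u)+\beta(u/\delta)\,g(u),
\]
where $\beta$ is a fixed cutoff function, equal to $1$ on $[-1,1]$ and
supported in $[-2,2]$. This creates an $(m,\delta,r)$-notch. The change
has size $O((m+\delta)\delta)$ and derivative $O(m+\delta)$. It is thus
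realized by a diffeomorphism $F$ that takes the chosen points to the
tips and has $\norm{F-\id}_{C^1}=O(m+\delta)$, uniformly in
$r\le\delta$. Fix $m$ and $\delta$ so small that this norm is less
than~$\epsilon$ and the tips meet every boundary arc of length
$\sqrt c\,d/3$.

For minimizers $h$ with these targets, the maps $F^{-1}\circ h$ have
bounded energy. By Lemma~\ref{lem:compact}, there is a $\rho<d/3$,
independent of $r$, so that $h$ maps every boundary half-disk of radius
$\rho$ to a set of diameter less than $\delta/2$. Finally, choose $r$ as
in Lemma~\ref{lem:notch}.

Suppose that $h$ is an energy-minimal diffeomorphism onto $F(\Omega^*)$,
and let $J$ be an interval of length $d$ on which $f_h\le-c$. The
boundary values of $h$ are monotone, and so have bounded variation. As
$h$ is harmonic, Fatou's theorem gives $h_x(x+iy)\to h'(x)$ as $y\to0$,
for almost every~$x$. By Equation~\eqref{eq:hopf},
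$\abs{h_x}^2\ge-\Re f_h$. Therefore $\abs{h'}\ge\sqrt c$ almost
everywhere on~$J$.

In particular, some point in the middle third of $J$ maps to a tip. The
restriction of $h$ to the half-disk of radius $\rho$ about this point
contradicts Lemma~\ref{lem:notch}.
\end{proof}

\section{Hopf differentials on thickened graphs}\label{sec:network}

We now compute the Hopf differentials of minimizers for
$(\Sigma_L,\Omega_L^*)$ as $L\to\infty$. Implicit constants may depend on
$\Gamma$, its drawing, $\alpha$, $w$, and the junctions. They do not
depend on $L$ or on the minimizer.

\subsection{Behavior along edges}

\begin{proposition}\label{prop:edges}
For large $L$, every minimizer $h$ has an associated optimal matching
$\sigma$ so that, for each edge $e$, the mean of $\Re(q_h/q_0)$ over
$R_e$ is $c_\sigma(e)+o(1)$.
\end{proposition}

\begin{proof}
Each matching $\sigma$ gives a \emph{standard} homeomorphism
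$\Sigma_L\to\overline{\Omega^*_L}$. It is a fixed bi-Lipschitz map near
each vertex, and takes the rest of $R_e$ to the band of $\sigma e$,
affinely in band coordinates. The bands have curvature $O(1/L)$, so this
map has energy $L\Cost(\sigma)+O(1)$. Therefore
\begin{equation}\label{eq:upper}
\Dir(h)\le L\min_\sigma\Cost(\sigma)+O(1).
\end{equation}

For the lower bound, take a diffeomorphism $g$ with $\Dir(g-h)\le1$.
Then $\Dir(g)=O(L)$. Fix a small $\delta>0$. At each end of each
rectangle, consider the vertical segments whose distance from that end
is between $\delta L$ and $2\delta L$. By the Cauchy--Schwarz
inequality, one of them has image of length $O(\delta^{-1/2})$. Select
one such segment at each end and call it a \emph{gate}.

The image of a gate is an essential arc that is much shorter than the
bands. So it stays in the union of one junction with the adjoining parts
of its three bands, and it connects two of the three sides of that
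region. It is thus homotopic to some $e^*$ and lies within
$O(\delta^{-1/2})$ of the band of~$e$. Since $g$ is a homeomorphism, it
permutes the classes~$e^*$. These arcs cut the surface into hexagons, so
$g$ is homotopic to the standard map of some matching~$\sigma$.

Next we pin the vertices, working in the universal covers. Two gates
next to the same vertex $v$ are connected by a strip of width $1/2$ and
length at most $4\delta L$ that runs along the boundary. Some path along
this strip has image of length $O(\sqrt\delta\,L)$. The images of the two
gates lie near two different bands at the junction of $\sigma v$, and
that junction separates the two bands. So, for large $L$, both images lie
within $O(\sqrt\delta\,L)$ of the junction.

Every horizontal segment of $R_e$ meets both gates of~$R_e$. Its image
therefore has length at least
$L\bigl(\ell(\sigma e)-O(\sqrt\delta)\bigr)$. Every vertical segment has
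image in the class $(\sigma e)^*$, of length at least $w(\sigma e)$.
Apply the Cauchy--Schwarz inequality, and let $L\to\infty$ and then
$\delta\to0$. Replacing $g$ by $h$ changes the integrals by $O(\sqrt L)$,
so we get
\begin{equation}\label{eq:lower}
\frac1L\int_{R_e}\abs{h_x}^2\ge\frac{\ell(\sigma e)^2}{\alpha(e)}-o(1),
\qquad
\frac1L\int_{R_e}\abs{h_y}^2\ge\alpha(e)\,w(\sigma e)^2-o(1).
\end{equation}

Sum over the edges and compare with Equation~\eqref{eq:upper}. As there
are only finitely many matchings, $\sigma$ is optimal for large~$L$.
Moreover, each inequality in \eqref{eq:lower} is an equality up to
$o(1)$. Subtracting the first from the second and dividing by
$\alpha(e)$ gives the result.
\end{proof}

\subsection{Behavior at vertices}

Fix a vertex $v$, with incident edges $e_1,e_2,e_3$. (A loop is listed
twice.) Let $S_v\subset\Sigma_L$ be the union of the three
half-rectangles at~$v$. It sits inside the surface obtained by extending
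all three to infinite length.

Uniformize that surface by the upper half-plane, with coordinate $\zeta$
and with the three ends at $0$, $1$, and~$\infty$. By reflection, $q_0$
extends to the sphere, with double poles of leading coefficient
$1/\pi^2$ at these three points and no other poles. This determines it:
\[
q_0=P_0(\zeta)\,\frac{d\zeta^2}{\pi^2\zeta^2(\zeta-1)^2},
\qquad P_0(\zeta)=\zeta^2-\zeta+1.
\]
For $c=(c_1,c_2,c_3)\in\RR^3$, put
\[
P_c(\zeta)=c_1(1-\zeta)+c_2\zeta+c_3\zeta(\zeta-1).
\]
Then $P_c/P_0$ takes the values $c_1,c_2,c_3$ at $0,1,\infty$.

\begin{proposition}\label{prop:vertices}
Let $h$ and $\sigma$ be as in Proposition~\ref{prop:edges}, and let
$c_i=c_\sigma(e_i)$. Then
\[
q_h/q_0=P_c/P_0+o(1)
\]
uniformly on $S_v\cap\partial\Sigma_L$.
\end{proposition}

\begin{proof}
On $R_e$, the function $f=q_h/q_0$ is holomorphic and is real on the two
long sides. By reflection it has period $2i$, so
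\[
f(z)=b(e)+\sum_{n\ge1}\bigl(a_ne^{-\pi nz}+a_n'e^{-\pi n(L\alpha(e)-z)}\bigr)
\]
with real coefficients. The constant term is the mean of $\Re f$, so
$b(e)=c_\sigma(e)+o(1)$. Since $\int\abs f\le\Dir(h)=O(L)$, there is a
vertical segment within distance $1$ of each end on which
$\int\abs f\,dy=O(L)$. Computing the coefficients on these segments
gives $\abs{a_n},\abs{a'_n}=O(Le^{\pi n})$. So on the middle segment
$x=x_e\coloneqq L\alpha(e)/2$,
\begin{equation}\label{eq:middle}
f=b(e)+O(Le^{-\pi x_e}).
\end{equation}

Let $b=(b(e_1),b(e_2),b(e_3))$ and $D=fP_0-P_b$. Since $q_h$ is
holomorphic, $D$ is holomorphic on the union of $S_v$ and its mirror
image. This union is the sphere with three small disks removed, about
$0$, $1$, and~$\infty$. On it, consider the subharmonic function
\[
\frac{\abs{D(\zeta)}}{\abs{\zeta(\zeta-1)}^{2/3}}.
\]
On the three boundary curves, the respective local coordinates $\zeta$,
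$\zeta-1$, and $1/\zeta$ have modulus comparable to $e^{-\pi x_{e_i}}$.
By Equation~\eqref{eq:middle}, $D/P_0=O(Le^{-\pi x_{e_i}})$ there. In
each of the three cases the displayed function is
$O(Le^{-\pi x_{e_i}/3})=o(1)$. By the maximum principle it is $o(1)$
everywhere.

Finally, $\abs{\zeta(\zeta-1)}^{2/3}/P_0(\zeta)$ is bounded on the real
line. So $D/P_0=o(1)$ uniformly on $S_v\cap\partial\Sigma_L$, and the
same is true of $(P_b-P_c)/P_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
If the $c_i$ are non-negative and $s_i=\sqrt{c_i}$, then the
discriminant of $P_c$ is
\[
-(s_1+s_2+s_3)(-s_1+s_2+s_3)(s_1-s_2+s_3)(s_1+s_2-s_3).
\]
So $P_c/P_0$ is positive on $\RR\cup\{\infty\}$ when the $s_i$ satisfy
the strict triangle inequalities. It is negative at some real point
other than $0$ and $1$ when some $c_i$ is negative or a triangle
inequality fails. Any such point lies in $S_v$ for large~$L$.

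The sets $S_v$ cover $\Sigma_L$. By Proposition~\ref{prop:vertices}, in
case (1) every minimizer has Hopf differential positive on the boundary.
In case (2) every minimizer has Hopf differential negative somewhere on
the boundary. Now apply Theorem~\ref{thm:sign}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{Conformal embeddings}

We generalize Example~\ref{ex:tight}, making one edge tight and all the
others very loose.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Draw a connected trivalent graph $\Gamma$ in the plane with $k$
complementary regions and no loops; a circle with $k-2$ disjoint chords
will do. Take $w\equiv1$ and form~$\Omega_L^*$. Choose an edge $b$, and
fix $\alpha(b)<\min_e\ell(e)$. Give all other edges weight $M$, to be
chosen below. For every matching, $c_\sigma(b)<0$. By
Theorem~\ref{thm:network}, the pair $(\Sigma_L,\Omega^*_L)$ is not stable
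for large~$L$, whatever the fixed value of~$M$.

Let $e'$ and $e''$ be the other two edges at one end of~$b$. A taut
curve does not backtrack, so $n_C(b)\le n_C(e')+n_C(e'')$. Thus
\[
\EL[C;\Gamma,1]=\sum_en_C(e)^2\le5\sum_{e\ne b}n_C(e)^2
  \le\frac5M\EL[C;\Gamma,\alpha].
\]
The standard map $N_{1/L}(\Gamma,1)\to\overline{\Omega^*_L}$ is
$K_0$-quasi-conformal, for some $K_0$ independent of $L$ and~$M$. Using
Theorem~\ref{thm:el} twice, we find that for large $L$ and all $C$,
\begin{equation}\label{eq:looser}
\EL[C;\Omega^*_L]\le2K_0L\,\EL[C;\Gamma,1]
  \le\frac{20K_0}M\EL[C;N_{2/L}(\Gamma,\alpha)].
\end{equation}

Take $M=40KK_0$, and then take $L$ large. By Theorem~\ref{thm:kpt}, the
interior of $N_{2/L}(\Gamma,\alpha)$ embeds conformally in $\Omega_L^*$
by a homotopy equivalence. The middle halves of its rectangles form a
copy of $\Sigma_L=N_{1/L}(\Gamma,\alpha)$. Let $\Omega$ be the image of
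the interior of this copy. It has real-analytic boundary, and
$\overline\Omega\subset\Omega_L^*$. By Equation~\eqref{eq:looser} and
monotonicity of extremal length,
$\EL[C;\Omega]\ge2K\EL[C;\Omega^*_L]$.

Since the pair is not stable, there are $F$ arbitrarily $C^1$-close to
the identity with no energy-minimal diffeomorphism
$\Omega\to F(\Omega^*_L)$. If $F$ is close enough to the identity, then
it is $2$-quasi-conformal, $F(\Omega_L^*)$ still contains
$\overline\Omega$, and the inclusion is still a homotopy equivalence.
Take $\Omega^*=F(\Omega_L^*)$.
\end{proof}

\subsection{Annuli}

For the last result, we start with the extremal map between round
annuli and make the band bend unevenly.

\begin{proof}[Proof of Theorem~\ref{thm:annulus}]
Let $A=(\RR/2\pi\ZZ)\times(0,\tau)$, which has modulus~$\tau$. Choose
$\epsilon>0$ with $2\epsilon\cosh2\tau<1$, and write
$z+\epsilon\sin2z=\theta+iu$. Then
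\[
u=y+\epsilon\cos2x\sinh2y,\qquad\theta_x=u_y>0,
\]
so $u>0$ on~$A$. Define $h$ by
\[
h_x=2e^{-i\theta}\cosh u,\qquad h_y=2ie^{-i\theta}\sinh u.
\]
The form $h_x\,dx+h_y\,dy$ is closed by the Cauchy--Riemann equations.
It changes sign under $x\mapsto x+\pi$, so it has no period, and $h$ is
well defined up to a constant.

Each horizontal circle maps to a closed curve whose tangent turns
strictly monotonically through one full turn, that is, to a strictly
convex curve. These curves move strictly outward as $y$ increases, and
the Jacobian of $h$ is $4\cosh u\sinh u>0$. So $h$ is a diffeomorphism
onto a bounded annulus~$\Omega^*$.

To see that $h$ is energy-minimal, we use the length-area argument of
\cite{IKKO}. Write any other diffeomorphism as $h\circ\chi^{-1}$, where
$\chi\colon A\to A$ has Jacobian~$J$. The image under $\chi$ of each
vertical segment crosses $A$, so $\int\abs{\chi_y}\ge2\pi\tau=\int J$.
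Since $h_x\perp h_y$ and $\abs{h_x}^2=\abs{h_y}^2+4$,
\begin{align*}
\Dir(h\circ\chi^{-1})
&=\int\abs{h_y}^2\,\frac{\abs{\chi_x}^2+\abs{\chi_y}^2}J
  +4\int\frac{\abs{\chi_y}^2}J\\
&\ge2\int\abs{h_y}^2+4\,\frac{\bigl(\int\abs{\chi_y}\bigr)^2}{\int J}
\ge2\int\abs{h_y}^2+8\pi\tau=\Dir(h).
\end{align*}

Finally, $2\pi\Mod\Omega^*$ is the least Dirichlet integral of a map
$\Omega^*\to\RR/2\pi\ZZ$ of degree~$\pm1$. We test this with
$x\circ h^{-1}$. The Euclidean metric pulls back to
$4(\cosh^2u\,dx^2+\sinh^2u\,dy^2)$, so
\[
\Mod\Omega^*\le\frac1{2\pi}\int_A\tanh u\,dx\,dy
  <\int_0^\tau\tanh y\,dy=\log\cosh\tau.
\]
The strict inequality is Jensen's. The function $\tanh$ is strictly
concave on $(0,\infty)$, and on the circle at height $y$ the function
$u$ is non-constant with mean~$y$.
\end{proof}

\subsection{Extensions and questions}

The targets in Theorem~\ref{thm:counter} are smooth, but their notches
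have very large curvature.

\begin{question}
Is Conjecture~\ref{conj:main} true when $\Omega^*$ is bounded by round
circles?
\end{question}

We can also weaken the conclusion. A harmonic map that need not minimize
energy is free to slow down at a notch, so Lemma~\ref{lem:notch} does
not rule it out.

\begin{question}
Under the hypotheses of Conjecture~\ref{conj:main}, and with smooth
boundaries, is there always a harmonic diffeomorphism
$\Omega\to\Omega^*$?
\end{question}

\end{document}
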